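\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{theoremA}{Theorem A}

\newcommand{\rd}{\mathbb{R}^d}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\wh}{\widehat}
\newcommand{\xxi}{\vec{\boldsymbol{\xi}}}
\newcommand{\fff}{\vec{\boldsymbol{f}}}
\newcommand{\yyy}{\vec{\boldsymbol{y}}}
\newcommand{\sss}{\vec{\boldsymbol{s}}}
\newcommand{\LL}{\mathcal{L}_{\sss}^{r,\alpha}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\II}{\mathcal{I}}
\numberwithin{equation}{section}

\begin{document}

\title[Endpoint smoothness without the H\"older relation]{Endpoint smoothness in the multilinear multiplier theorem without the H\"older relation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{42B15, 46E35}
\keywords{Multilinear Fourier multiplier, off-diagonal estimate, product-type Sobolev space, critical smoothness}

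\begin{abstract}
For $1<r\le 2$ we find all $0<p_1,\dots,p_n\le\infty$, $0<q<\infty$, and $s_1,\dots,s_n\ge0$ for which
\[
\|T_\sigma(f_1,\dots,f_n)\|_{L^q}\lesssim\sup_{k\in\zz}2^{k\alpha}\big\|\sigma(2^k\cdot)\wh{\phi^{(n)}}\big\|_{L^r_{(s_1,\dots,s_n)}}\prod_{j=1}^n\|f_j\|_{H^{p_j}},
\]
where $\alpha/d=1/p_1+\dots+1/p_n-1/q$. Every limiting case is decided. The case $\alpha=0$ consists of theorems of Park and of Grafakos and Park, according to which all limiting cases fail. For $\alpha>0$ the estimate holds on an explicit part of the boundary and fails on the rest.
\end{abstract}

\maketitle

\section{Introduction}

Given a measurable function $\sigma$ on $(\rd)^n$, $n\ge1$, we consider the operator
\[
T_\sigma(f_1,\dots,f_n)(x):=\int_{(\rd)^n}\sigma(\xxi)\wh{f_1}(\xi_1)\cdots\wh{f_n}(\xi_n)e^{2\pi i\langle x,\xi_1+\dots+\xi_n\rangle}d\xxi
\]
acting on Schwartz functions, where $\xxi=(\xi_1,\dots,\xi_n)$ and $\wh f(\xi)=\int f(x)e^{-2\pi i\langle x,\xi\rangle}dx$. For $\sss=(s_1,\dots,s_n)$ the product-type Sobolev norm is
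\[
\|m\|_{L^r_{\sss}}:=\big\|(1-\Delta_{\xi_1})^{s_1/2}\cdots(1-\Delta_{\xi_n})^{s_n/2}m\big\|_{L^r((\rd)^n)}.
\]
Fix a Schwartz function $\phi^{(n)}$ such that $\wh{\phi^{(n)}}$ is supported in $\{1/2\le|\xxi|\le2\}$ and its dyadic dilates add up to $1$ off the origin. Put
\[
\LL[\sigma]:=\sup_{k\in\zz}2^{k\alpha}\big\|\sigma(2^k\cdot)\wh{\phi^{(n)}}\big\|_{L^r_{\sss}}.
\]
Our subject is the estimate
\begin{equation}\label{bound}
\|T_\sigma(f_1,\dots,f_n)\|_{L^q}\lesssim\LL[\sigma]\prod_{j=1}^n\|f_j\|_{H^{p_j}},\qquad \frac{\alpha}{d}=\sum_{j=1}^n\frac1{p_j}-\frac1q,
\end{equation}
in which $H^p=L^p$ for $1<p\le\infty$ and the value of $\alpha$ is forced by dilations. We say that \eqref{bound} holds if it is true for all $\sigma$ with $\LL[\sigma]<\infty$ and all Schwartz functions $f_j\in H^{p_j}$ for which the defining integral converges absolutely. This convergence is automatic when $\alpha<nd$.

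Most earlier work concerns the H\"older relation $\alpha=0$. Tomita \cite{Tom} and Grafakos and Si \cite{GS} extended H\"ormander's theorem \cite{Ho} to multilinear operators using ordinary Sobolev spaces, and Fujita and Tomita \cite{FT} brought in the product-type spaces. For $r=2$ the optimal range of $\sss$, apart from its boundary, was found by Grafakos, Miyachi, Nguyen, and Tomita in \cite{GMT,MT,GN,GMNT}. Park \cite{Park} proved that the estimate fails on the whole boundary. Grafakos and Park \cite{GP} then extended both directions to $1<r\le2$.

\begin{theoremA}
Let $1<r\le2$, $0<p_j\le\infty$, $0<q<\infty$, $s_j\ge0$, and $\alpha=0$. Then \eqref{bound} holds if and only if $\min_js_j>d/r$ and
\[
\sum_{j\in J}\Big(\frac{s_j}d-\frac1{p_j}\Big)>-\frac1{r'}\qquad\text{for all nonempty }J\subset\{1,\dots,n\}.
\]
\end{theoremA}

For $\alpha>0$ the model operators are the multilinear fractional integrals of Kenig and Stein \cite{KS}. Hardy space bounds for smooth kernels of this kind are in \cite{CMN}, and linear $L^p\to L^q$ multiplier theorems are in \cite{Ho,RV}. As far as we know, the optimal smoothness in the multilinear estimate \eqref{bound} has not been determined for $\alpha>0$, even up to the boundary. We remove the hypothesis $\alpha=0$ from Theorem A, and hence from Park's theorem, and we decide all endpoints.

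Write $a_j:=1/p_j$, $t_j:=s_j/d$, $\gamma:=\alpha/d$, and
\[
\beta_j:=\Big(\frac1r-t_j\Big)_+,\quad \rho_j:=(a_j-t_j-\beta_j)_+,\quad \beta:=\sum_{j=1}^n\beta_j,\quad\rho:=\sum_{j=1}^n\rho_j.
\]
Note that $t_j+\beta_j=\max(t_j,1/r)$. We also need the index sets
\begin{gather*}
B:=\{j:t_j<1/r\},\qquad Z:=\{j:t_j+a_j=1/r\},\\
D:=\{j:\beta_j<a_j<t_j+\beta_j\}.
\end{gather*}

\begin{theorem}\label{main}
Let $1<r\le2$, $0<p_1,\dots,p_n\le\infty$, $0<q<\infty$, and $s_1,\dots,s_n\ge0$. Then \eqref{bound} holds if and only if
\begin{enumerate}
\item[\rm(i)] $t_j+a_j\ge1/r$ for all $j$, and $p_j\le r'$ for $j\in Z$;
\item[\rm(ii)] $\beta\le\gamma$;
\item[\rm(iii)] $\beta+\rho\le\gamma+1/r'$, and in case of equality we have $1/q\le1/r+\sum_{j\in D}a_j$ and $p_j<r$ whenever $t_j=1/r$;
\end{enumerate}
and, when $\beta=\gamma$, also
\begin{enumerate}
\item[\rm(iv)] $t_j\ne1/r$ for all $j$, and $p_j\le2$ for $j\in Z$;
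\item[\rm(v)] for each $1\le\nu\le n$ we have $\sum_{j\in B\setminus\{\nu\}}\rho_j\le\beta_\nu$, and in case of equality $\sum_{j\in B\setminus(D\cup\{\nu\})}a_j\le\gamma$;
\item[\rm(vi)] if $B=\{1,\dots,n\}$ and $\rho=1/r'$, then $1/q\le\sum_{j\in D}a_j$ when $D\neq\emptyset$, and $q\ge2$ when $D=\emptyset$.
\end{enumerate}
\end{theorem}

In particular, the three inequalities
\[
\min_j(t_j+a_j)>1/r,\qquad\beta<\gamma,\qquad\beta+\rho<\gamma+1/r'
\]
are sufficient, and their non-strict versions are necessary. If $\alpha=0$, then (ii) and (iv) force $s_j>d/r$. Equality in (iii) would then require $\sum_{j\notin D}a_j\le1/r$, which is impossible since some $\rho_j$ is positive. What remains is $\rho<1/r'$, and this is Theorem A.

For $\alpha>0$ the endpoints no longer always fail. For example, take $n=r=2$, $s_1=s_2=s$, and $3/4<q<3/2$. For each of
\[
H^{1/2}\times L^3\to L^q\qquad\text{and}\qquad L^{3/2}\times L^{3/2}\to L^q
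\]
the critical smoothness is $s=\frac d2(\frac1q-\frac13)$. At this value the first estimate holds exactly when $q\ge6/5$, by (iii), and the second exactly when $q>1$, by (v). We do not treat $r>2$ or $q=\infty$.

The examples for (i)--(iii) live on one frequency annulus. They develop the scaling examples of \cite{MT,GN,GMNT} and the logarithmic examples of \cite{Park,GP}. Conditions (v), (vi), and the second half of (iv) come from symbols spread over many annuli. For sufficiency we pass to positive kernels and factor the input functions, keeping track of Lorentz exponents. Theorem A is not used.

\section{Proof of Theorem \ref{main}: necessity}

We write $\fff=(f_1,\dots,f_n)$, $y_J=(y_j)_{j\in J}$, $\langle y\rangle=(1+4\pi^2|y|^2)^{1/2}$, and $C:=\{j:t_j>1/r\}$. Fix an integer $l_0$ with $2^{l_0}\ge100n$, and a Schwartz function $\varphi$ on $\rd$ with $\wh\varphi=1$ for $|\xi|\le2$ and $\wh\varphi=0$ for $|\xi|\ge4$.

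Two standard facts are used in both halves of the proof. If $0<p<\infty$ and finitely many bounded functions $g_k$ have Fourier support in $\{2^{k-2}\le|\xi|\le2^{k+2}\}$, then Littlewood--Paley theory \cite{Tr} gives
\begin{equation}\label{LP}
\Big\|\sum_kg_k\Big\|_{L^p}\lesssim\Big\|\sum_kg_k\Big\|_{H^p}\lesssim\|\{g_k\}\|_{L^p(\ell^2)}.
\end{equation}
If $0<u_0<u<u_1\le\infty$, $0<\lambda\ne1$, and $\|g_k\|_{L^v}\le\lambda^{k(1/u-1/v)}c_k$ for $v=u_0,u_1$, then the $J$-method of real interpolation \cite{BL} gives
\begin{equation}\label{J}
\Big\|\sum_k|g_k|\Big\|_{L^u}\lesssim\|\{c_k\}\|_{\ell^u}.
\end{equation}

\begin{lemma}\label{sob}
Let $1<u<\infty$ and $s_j\ge0$. Multiplication by $\wh{\phi^{(n)}}$ is bounded on $L^u_{\sss}$, and
\[
\|m(\lambda\cdot)\|_{L^u_{\sss}}\lesssim\lambda^{\sum_j(s_j-d/u)}\|m\|_{L^u_{\sss}},\qquad\lambda\ge1/4.
\]
If $R_j\ge1$ and $|\partial_{\xi_1}^{\mu_1}\cdots\partial_{\xi_n}^{\mu_n}m|\lesssim_{\mu}\prod_jR_j^{|\mu_j|}$ for all multi-indices, then
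\[
\|m\|_{L^u_{\sss}}\lesssim|\operatorname{Supp}m|^{1/u}\prod_jR_j^{s_j}.
\]
\end{lemma}

\begin{proof}
The first assertion follows from the Leibniz rule for even integers $s_j$ and complex interpolation. For $2M\ge s\ge0$, the functions $\lambda^{-s}\langle\lambda y\rangle^s\langle y\rangle^{-s}$ and $R^{-s}\langle y\rangle^s\langle y/R\rangle^{-2M}$ satisfy Mikhlin's condition uniformly in $\lambda\ge1/4$ and $R\ge1$. Used in each variable, the former gives the dilation bound, and the latter bounds $\|m\|_{L^u_{\sss}}$ by a multiple of $\prod_jR_j^{s_j}\|\prod_j(1-R_j^{-2}\Delta_{\xi_j})^Mm\|_{L^u}$.
\end{proof}

Assume \eqref{bound} and fix a unit vector $\omega\in\rd$. By a \emph{test function} we mean a nonnegative Schwartz function, of one or several variables in $\rd$, whose Fourier transform is supported where each variable has length at most $1/100$. Given test functions $\Theta,F_1,\dots,F_n$, take $\sigma(\xxi)=\wh\Theta(\xi_1-\omega,\dots,\xi_n-\omega)$ and $f_j=e^{2\pi i\langle\cdot,\omega\rangle}F_j$. Lemma \ref{sob} and \eqref{LP} yield
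\begin{equation}\label{test}
\Big\|\int\Theta(\yyy)\prod_{j}F_j(\cdot-y_j)d\yyy\Big\|_{L^q}\lesssim\|\wh\Theta\|_{L^r_{\sss}}\prod_j\|F_j\|_{L^{p_j}}.
\end{equation}

Choose a Schwartz function $\psi\ge0$ on $\rd$ with $\psi\ge1$ on $\{|x|\le3\}$ and $\wh\psi$ supported in $\{|\xi|\le1/(100n)\}$. Let $N$ be large. For $R=2^l$, $1\le l\le N$, define
\[
\Theta_{j,R}:=R^{-d(t_j+1/r')}\psi(\cdot/R),\qquad P_{j,R}:=R^{-da_j}\psi(\cdot/R).
\]
Put $P_j^N:=\sum_{l=1}^NP_{j,2^l}$ if $p_j<\infty$, and $P^N_j:=P_{j,2^N}$ if $p_j=\infty$. By Lemma \ref{sob} and \eqref{J},
\begin{equation}\label{norms}
\|\wh{\Theta_{j,R}}\|_{L^u_{s_j}}\lesssim R^{d(1/r-1/u)},\quad\|P_{j,R}\|_{L^{p_j}}\lesssim1,\quad\|P_j^N\|_{L^{p_j}}\lesssim N^{a_j}.
\end{equation}
Both $P_{j,R}$ and $P_j^N$ are at least $R^{-da_j}$ on $\{|x|\le3R\}$. Hence
\begin{equation}\label{lower}
\Theta_{j,R}*P_{j,R}(x),\ \Theta_{j,R}*P_j^N(x)\gtrsim R^{d(1/r-t_j-a_j)},\qquad|x|\le2R.
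\end{equation}
Finally let $\Theta_j^N:=\sum_{l=1}^N\Theta_{j,2^l}$. By \eqref{norms} and \eqref{J}, $\|\wh{\Theta_j^N}\|_{L^r_{s_j}}\lesssim N^{1/r}$.

\medskip
{\bf Case 1:} Condition (i).

Fix $j$. In \eqref{test} let $\Theta$ be the tensor product of $\Theta_j^N$ in $y_j$ and $\psi$ in the other variables. Let $F_j=P_j^N$ and let the other inputs be $\psi$. On the unit ball, \eqref{lower} gives
\[
\sum_{l=1}^N2^{ld(1/r-t_j-a_j)}\lesssim N^{1/r+a_j}.
\]
Thus $t_j+a_j\ge1/r$, and equality forces $a_j\ge1/r'$. In particular $Z\subset B$.

\medskip
{\bf Case 2:} Condition (ii) and the first half of (iv).

Let $\Xi_{j,R}:=\Theta_{j,R}$ for $j\in B$ and $\Xi_{j,R}:=\psi$ for $j\in C$. If $t_j=1/r$, let $\Xi_{j,2^N}:=N^{-1/r}\Theta_j^N$. In every case $\|\wh{\Xi_{j,R}}\|_{L^r_{s_j}}\lesssim1$ and
\begin{equation}\label{lower2}
\Xi_{j,R}*P_{j,R}(x),\ \Xi_{j,R}*P_j^N(x)\gtrsim R^{-d(a_j-\beta_j)},\qquad|x|\le2R,
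\end{equation}
with an extra factor $N^{1/r'}$ on the right if $t_j=1/r$ and $R=2^N$. Take $R=2^N$, $\Theta=\bigotimes_j\Xi_{j,R}$, and $F_j=P_{j,R}$. Then \eqref{test} gives
\[
R^{d(\beta-\gamma)}N^{\#\{j:\,t_j=1/r\}/r'}\lesssim1,
\]
which proves both assertions.

\medskip
{\bf Case 3:} Condition (iii).

Suppose that $\beta+\rho\ge\gamma+1/r'$. By (ii), the set $J:=\{j:\rho_j>0\}$ contains some $j_0$. Define
\[
\Theta_{J,R}(y_J):=R^{-d(1/r'+\sum_Jt_j)}\psi(y_{j_0}/R)\prod_{j\in J\setminus\{j_0\}}\psi(y_j-y_{j_0}).
\]
Its Fourier transform is $R^{d(1/r-\sum_Jt_j)}\wh\psi(R\sum_J\xi_j)\prod_{j\in J\setminus\{j_0\}}\wh\psi(\xi_j)$, whose $L^u_{\sss}$ norm in the variables $\xi_J$ is $O(R^{d(1/r-1/u)})$ by Lemma \ref{sob}. Integrating over $|y_j-x|\le1$, we get
\begin{equation}\label{lower3}
\int\Theta_{J,R}(y_J)\prod_{j\in J}\psi(x-y_j)dy_J\gtrsim R^{-d(1/r'+\sum_Jt_j)},\qquad|x|\le R.
\end{equation}
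Take $R=2^N$ and $\Theta=\Theta_{J,R}\otimes\bigotimes_{j\notin J}\Xi_{j,R}$, with $F_j=\psi$ on $J$ and $F_j=P_{j,R}$ off $J$. Since $t_j=a_j-\beta_j-\rho_j$ on $J$ and $\rho_j=0$ off $J$, we obtain
\[
R^{d(\beta+\rho-\gamma-1/r')}N^{\#\{j\notin J:\,t_j=1/r\}/r'}\lesssim1.
\]
So $\beta+\rho=\gamma+1/r'$, and $t_j=1/r$ implies $\rho_j>0$, that is, $p_j<r$.

Now enlarge $J$ to $\{j:a_j\ge t_j+\beta_j\}$ and let $Y$ be the complement of $J\cup D$. Then $a_j=\beta_j$ on $Y$. Put
\begin{equation}\label{pieces}
\Theta_l:=\Theta_{J,2^l}\otimes\bigotimes_{j\in D}\Xi_{j,2^l}\otimes\bigotimes_{j\in Y}\Xi_{j,2^N},\qquad
F_j:=\begin{cases}\psi,&j\in J,\\P_j^N,&j\in D,\\P_{j,2^N},&j\in Y.\end{cases}
\end{equation}
The factors indexed by $Y$ do not depend on $l$. The rest of $\wh{\Theta_l}$ has $L^u_{\sss}$ norm $O(\lambda^{l(1/r-1/u)})$ with $\lambda=2^{d(1+\#(B\cap D))}$. By \eqref{J}, the sum $\Theta=\sum_{l=1}^N\Theta_l$ satisfies $\|\wh\Theta\|_{L^r_{\sss}}\lesssim N^{1/r}$. By \eqref{lower2} and \eqref{lower3}, the contribution of $\Theta_l$ to the integral in \eqref{test} is $\gtrsim2^{-ld/q}$ on $\{|x|\le2^l\}$. Therefore $N^{1/q}\lesssim N^{1/r+\sum_Da_j}$, and (iii) follows.

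\medskip
{\bf Case 4:} The remaining conditions when $\beta=\gamma$.

By Case 2, $B\cup C=\{1,\dots,n\}$. We may assume $B\neq\emptyset$, as otherwise nothing is left to prove. Fix $\nu$. For $z$ in a finite set let $\Theta_z(y_B)$ and $F_{j,z}$ be test functions such that $\|\wh{\Theta_z}\|_{L^r_{\sss}}\lesssim1$ and $F_{j,z}=F_j$ is independent of $z$ for $j\ne\nu$. Set
\[
U_z(x):=\prod_{j\in C}F_{j,z}(x)\int\Theta_z(y_B)\prod_{j\in B}F_{j,z}(x-y_j)dy_B.
\]
We claim that
\begin{equation}\label{vtest}
\|\{U_z\}\|_{L^q(\ell^2)}\lesssim\|\{F_{\nu,z}\}\|_{L^{p_\nu}(\ell^2)}\prod_{j\ne\nu}\|F_j\|_{L^{p_j}},
\end{equation}
where $\ell^2$ on the right is replaced by $\ell^1$ if $p_\nu=\infty$.

To see this, choose distinct multiples $k(z)\ge l_0$ of $10$. Put $\omega_{\nu,z}=2^{k(z)}\omega$ and $\omega_{j,z}=\omega$ for $j\ne\nu$, and let
\[
\sigma_z(\xxi):=\wh{\Theta_z}\big((\xi_j-\omega_{j,z})_{j\in B}\big)\prod_{j\in C}\wh\varphi\big(2^{l_0-k(z)}(\xi_j-\omega_{j,z})\big).
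\]
This symbol is supported in $\{2^{k(z)-1}\le|\xxi|\le2^{k(z)+1}\}$. Since $\alpha=\sum_{j\in B}(d/r-s_j)$, the dilation bound of Lemma \ref{sob} in the variables $\xi_B$ shows that $\sigma=\sum_z\pm\sigma_z$ satisfies $\LL[\sigma]\lesssim1$ for every choice of signs. Take $f_\nu=\sum_ze^{2\pi i\langle\cdot,\omega_{\nu,z}\rangle}F_{\nu,z}$, and $f_j=e^{2\pi i\langle\cdot,\omega\rangle}F_j$ for $j\neq\nu$. The symbol $\sigma_z$ sees only the $z$-th term of $f_\nu$, so $|T_{\sigma_z}\fff|=U_z$. Now \eqref{bound}, \eqref{LP}, and Khinchine's inequality give \eqref{vtest}.

For (iv), let $\nu\in Z$ and $z=l\in\{1,\dots,N\}$. Use $\Theta_{\nu,2^l}$ and $P_{\nu,2^l}$ in the $\nu$-th variable, and $\psi$ for all other factors and inputs. Then $U_l\gtrsim1$ on the unit ball. Hence $N^{1/2}\lesssim N^{a_\nu}$ and $p_\nu\le2$.

For (v), let $J:=\{j\in B\setminus\{\nu\}:a_j\ge1/r\}$ and $Y:=B\setminus(J\cup D\cup\{\nu\})\subset Z$. Let $z\in\zz^d$ with $1<|z|\le2^N$, and let $R$ be the least power of $2$ with $R\geq|z|$. Choose the tensor factors of $\Theta_z$ and the inputs as follows.
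\[
\begin{array}{c|c|c}
\text{index}&\text{factor of $\Theta_z$ (only if $j\in B$)}&F_{j,z}\\ \hline
j=\nu&\psi&R^{-da_\nu}\psi(\cdot-z)\\
j\in J&R^{-s_j}\psi(\cdot-z)&\psi\\
j\in Y&\Theta_{j,2^N}&P_{j,2^N}\\
\text{other }j&\Theta_{j,R}&P_j^N
\end{array}
\]
Then $\|\wh{\Theta_z}\|_{L^r_{\sss}}\lesssim1$ and $\|\sum_zF_{\nu,z}\|_{L^{p_\nu}}\lesssim N^{a_\nu}$. For $|x-z|\le1$ we have $U_z(x)\gtrsim|z|^{-db}$, where
\[
b:=a_\nu+\sum_{j\in J}t_j+\sum_{j\notin J\cup\{\nu\}}(a_j-\beta_j)=\frac1q+\beta_\nu-\sum_{j\in B\setminus\{\nu\}}\rho_j.
\]
Thus \eqref{vtest} gives
\[
\Big(\sum_{1<|z|\le2^N}|z|^{-dbq}\Big)^{1/q}\lesssim N^{\sum_{j\notin J\cup Y}a_j}.
\]
It follows that $b\ge1/q$, and that $b=1/q$ forces $1/q\le\sum_{j\notin J\cup Y}a_j$. Since $J\cup Y=B\setminus(D\cup\{\nu\})$, this is (v).

For (vi), apply \eqref{vtest} with $z=l$ to the kernels and inputs in \eqref{pieces}. If $D\ne\emptyset$, take $\nu\in D$ and $F_{\nu,l}=P_{\nu,2^l}$. If $D=\emptyset$, take any $\nu$ and $F_{\nu,l}=F_\nu$. As before $U_l\gtrsim2^{-ld/q}$ on $\{|x|\le2^l\}$. We obtain $N^{1/q}\lesssim N^{\sum_Da_j}$ and $N^{1/q}\lesssim N^{1/2}$, respectively. This proves necessity.

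\section{Proof of Theorem \ref{main}: sufficiency}

We write $L(a,b)$ for the Lorentz space $L^{1/a,1/b}$ and $\|\cdot\|_{(a,b)}$ for its quasi-norm, with $L(0,0)=L^\infty$. These spaces decrease as $b$ increases, and
\begin{equation}\label{holder}
\|gh\|_{(a+a',b+b')}\lesssim\|g\|_{(a,b)}\|h\|_{(a',b')},\qquad L(a,b)\subset L^{1/a}\ \text{ if }b\ge a.
\end{equation}
For $j\in B$ let $\II_jg:=(|\cdot|^{-rs_j}*|g|^r)^{1/r}$. O'Neil's convolution inequality \cite{ON} gives
\begin{equation}\label{HLS}
\begin{aligned}
\|\II_jg\|_{(a-\beta_j,a)}&\lesssim\|g\|_{L^{1/a}}\qquad(\beta_j<a<1/r),\\
\|\II_jg\|_{(t_j,0)}&\lesssim\|g\|_{L^r}.
\end{aligned}
\end{equation}
Let $\MM_\tau g:=(\MM|g|^\tau)^{1/\tau}$, where $\MM$ is the Hardy--Littlewood maximal operator. By the Fefferman--Stein theorem \cite{FS1}, for $v>\tau$ this operator is bounded on $L^p(\ell^v)$ when $\tau<p<\infty$, and from $L^\tau(\ell^v)$ to $L^{\tau,\infty}(\ell^v)$.

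Let $\QQ_k$ be the family of dyadic cubes of side $2^{-k}$. A sequence of nonnegative functions $g_k$ is \emph{adapted} if $g_k$ is constant on each cube of $\QQ_k$. Put $[g]_k(x):=\sup_{3Q}|g|$ for $x\in Q\in\QQ_k$. Let $S_k$ be the multiplier operator with symbol $\wh\varphi(2^{-k}\cdot)$, let $\Pi_k:=S_k-S_{k-1}$, and let $f^*(x):=\sup_k\sup_{|y|\le2^{-k}}[S_kf]_k(x-y)$. The maximal and Littlewood--Paley characterizations of $H^p$ \cite{FS2,Tr} give
\begin{equation}\label{hardy}
\|f^*\|_{L^p}\lesssim\|f\|_{H^p},\qquad\|\{[\Pi_kf]_k\}\|_{L^p(\ell^2)}\lesssim\|f\|_{H^p},
\end{equation}
the first for $0<p\le\infty$ and the second for $0<p<\infty$.

Both parts of the next lemma are known. The weak type case of (2) is in \cite{STW}.

\begin{lemma}\label{elem}
{\rm(1)} If $0<p<u<\infty$ and $\Psi\ge0$, then $\sum_Q|Q|^{u/p}(\inf_Q\Psi)^u\lesssim\|\Psi\|_{L^p}^u$, the sum being over all dyadic cubes.

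{\rm(2)} If $0<\tau<1$, $\tau\le u<\infty$, and $\tau\le v\le\infty$, then $\|\sum_k|g_k|\|_{L^{u,v}}^\tau\lesssim\sum_k\|g_k\|_{L^{u,v}}^\tau$.
\end{lemma}

\begin{proof}
Summing generation by generation, we have $\sum_{Q\subset\Omega}|Q|^{u/p}\lesssim|\Omega|^{u/p}$. So the sum in (1) is at most a multiple of $\int_0^\infty\lambda^{u-1}|\{\Psi>\lambda\}|^{u/p}d\lambda\lesssim\|\Psi\|_{L^p}^u$.

If $\tau<u$, then (2) follows from $(\sum|g_k|)^\tau\le\sum|g_k|^\tau$, since $L^{u/\tau,v/\tau}$ is normable. If $\tau=u$, take the $L^{v/u}(d\lambda/\lambda)$ norm in
\[
\lambda^u\Big|\Big\{\sum_k|g_k|>\lambda\Big\}\Big|\le\sum_k\lambda^{u-1}\int_0^\lambda|\{|g_k|>\mu\}|d\mu
\]
and use Hardy's inequality, which applies because $u<1$.
\end{proof}

The following lemma handles the indices in $C$. Its weak type part is a discrete form of Fefferman's estimate for $g_\lambda^*$ \cite{Fe}. The atoms and the factorization are versions of those of Frazier and Jawerth \cite{FJ}. Lorentz targets at critical smoothness appear, for linear multipliers, in work of Seeger \cite{Se}.

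\begin{lemma}\label{smooth}
Let $t=s/d>1/r$, $w_k:=2^{kd/r}\langle2^k\cdot\rangle^{-s}$, and $\kappa_k\ge0$ with $\|\kappa_k\|_{L^{r',r}}\le1$. Put $G_kg:=(w_k^r*g^r)^{1/r}$ and $V_kg:=(\kappa_kw_k)*g$. Let $a>0$ and $0\le\theta\le1$ satisfy $a-\theta/r'\le t$, and suppose $a-\theta/r'>1/r$ if $\theta>0$. Then each adapted sequence with $\|\{g_k\}\|_{L^{1/a}(\ell^2)}\le1$ has a factorization $g_k=(g_k^0)^{1-\theta}(g_k^1)^\theta$ such that
\[
\big\|\{(G_kg_k^0)^{1-\theta}(V_kg_k^1)^\theta\}_k\big\|_{\ell^2}
\]
has norm $O(1)$ in $L^{1/a}$ if $a-\theta/r'<t$, and in $L(a,\theta/r)$ if $a-\theta/r'=t$.
\end{lemma}

\begin{proof}
For an adapted sequence $g$ write $Gg:=\|\{G_kg_k\}\|_{\ell^2}$ and $Vg:=\|\{V_kg_k\}\|_{\ell^2}$. We first show that, on adapted sequences in $L^{1/b}(\ell^2)$,
\begin{enumerate}[(a)]
\item $G$ maps into $L^{1/b}$ if $0<b<t$, and into $L(b,0)$ if $b=t$;
\item $V$ maps into $L^{1/b}$ if $1<b<t+1/r'$, and into $L(b,1/r)$ if $b=t+1/r'$.
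\end{enumerate}
For $b<t$ choose $1/t<\tau<\min(r,1/b)$. Since $g_k$ is a step function and $\ell^\tau\subset\ell^r$, we have $G_kg_k\lesssim\MM_\tau g_k$. This gives the first half of (a).

For the other assertions put $\Sigma_k:=(\sum_{l\le k}g_l^2)^{1/2}$ and $\Sigma:=\sup_k\Sigma_k$. For $\mu\in\zz$ consider the cubes $Q\in\QQ_k$, $k\in\zz$, on which $\Sigma_k>2^\mu$. For each maximal one set
\[
g_k^{\mu,Q}:=g_k\chi_Q\chi_{\{2^\mu<\Sigma_k\le2^{\mu+1}\}}.
\]
For fixed $k$ these functions have disjoint supports and add up to $g_k$. They vanish if $2^{-k}$ exceeds the side of $Q$, and
\[
\|\{g_k^{\mu,Q}\}_k\|_{\ell^2}\le2^{\mu+1}\chi_Q,\qquad\sum_{\mu,Q}2^{\mu/b}|Q|\lesssim\int\Sigma^{1/b}.
\]
Also $Vg\le\sum Vg^{\mu,Q}$ and, since $r\le2$, $(Gg)^r\le\sum(Gg^{\mu,Q})^r$. Apply Lemma \ref{elem}(2) with $\tau=1/b$ and $\tau=1/(rt)$, respectively. After a dilation and a translation, it remains to obtain $O(1)$ bounds when $Q=[0,1)^d$, $\|\{g_k\}\|_{\ell^2}\le\chi_Q$, and $g_k=0$ for $k<0$.

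As $\|w_k\|_{L^r}+\|\kappa_kw_k\|_{L^1}\lesssim1$, both $Gg$ and $Vg$ are bounded in $L^2$. This takes care of the ball $|x|\le2\sqrt d$. Outside it,
\[
Gg(x)\lesssim|x|^{-s},\qquad Vg(x)\lesssim|x|^{-s}\sum_{k\ge0}2^{-k(s-d/r)}\kappa_k*\chi_Q(x).
\]
The last sum is bounded in $L^{r',r}$, so \eqref{holder} completes the proof of (a) and (b).

The case $\theta=0$ of the lemma is (a). Otherwise let $b_0:=a-\theta/r'$, $b_1:=b_0+1/r'$, and $g_k^m:=g_k\Sigma_k^{b_m/a-1}$ for $m=0,1$, with value $0$ where $\Sigma_k=0$. These adapted sequences factor $g_k$ as required, and
\[
\sum_k(g_k^m)^2=\sum_k(\Sigma_k^2-\Sigma_{k-1}^2)\Sigma_k^{2b_m/a-2}\lesssim\Sigma^{2b_m/a}.
\]
Thus $g^m$ is bounded in $L^{1/b_m}(\ell^2)$. Now use (a), (b), and H\"older's inequality.
\end{proof}

The next lemma is the positive counterpart of condition (v).

\begin{lemma}\label{rough}
Let $\nu\in B$, $0\le E\le\min(\beta_\nu,1/r')$, and $\beta_\nu<a\le1-E$. Let $A_k(x,y)\ge0$ satisfy $\big\|\|A_k(\cdot,y)\|_{L^{1/E}}\big\|_{L^{r'}(dy)}\le1$. For $F_k\ge0$ with $\|\{F_k\}\|_{L^{1/a}(\ell^2)}\le1$ put
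\[
W_k(x):=\int|y|^{-s_\nu}F_k(x-y)A_k(x,y)dy,\qquad W:=\|\{W_k\}\|_{\ell^2}.
\]
If $a<1-E$, then $\|W\|_{(a-\beta_\nu+E,a)}\lesssim1$. If $a=1-E$ and $r<2$, then $\|W\|_{(a-\beta_\nu+E,0)}\lesssim1$.
\end{lemma}

\begin{proof}
Let $1/m:=1-E$, so that $1\le m\le r$. Let $b:=1/m+\beta_\nu-a$, so that $\beta_\nu\le b<1/m$ and $1-b=a-\beta_\nu+E$. For $g_k\ge0$, H\"older's inequality gives
\[
\int g_kW_k\le\Lambda_k:=\big\||y|^{-s_\nu}\|g_kF_k(\cdot-y)\|_{L^m}\big\|_{L^r(dy)}.
\]
For the first assertion it suffices to show
\begin{equation}\label{dual}
\sum_k\Lambda_k\lesssim\|\{g_k\}\|_{L^{1/b}(\ell^2)}.
\end{equation}
Indeed, this gives the strong type for all $a$ in an open interval, and real interpolation then gives the second index $a$.

Consider $r_0,r_1\in[m,r]$ with $1/r_0+1/r_1=1/m+1/r$. If $s_\nu=0$ we may take $r_0=1/b$ and $r_1=1/a$. Young's inequality then gives $\Lambda_k\le\|g_k\|_{L^{r_0}}\|F_k\|_{L^{r_1}}$. As $r_0,r_1\le2$, \eqref{dual} follows, even for $a=1-E$. So assume $s_\nu>0$, that is, $\beta_\nu<1/r$.

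Write $\Lambda_k^m$ as the $L^{r/m}(dy)$ norm of $|y|^{-ms_\nu}\int g_k(x)^mF_k(x-y)^mdx$. Split according to $2^{-l-1}<|y|\le2^{-l}$ and $x\in Q\in\QQ_l$. The triangle inequality and Young's inequality give
\begin{align*}
\Lambda_k^m&\lesssim\sum_Q\big(|Q|^{-t_\nu}\|g_k\chi_Q\|_{L^{r_0}}\|F_k\chi_{3Q}\|_{L^{r_1}}\big)^m\\
&\lesssim\sum_Q|Q|^{m/v}\Big(\inf_Q\MM_{r_0}g_k\,\MM_{r_1}F_k\Big)^m,
\end{align*}
where $1/v:=1/m+\beta_\nu=a+b$. We have $v<m$, and $v\le1$ because $E\le\beta_\nu$. Lemma \ref{elem}(1) and the reverse Minkowski inequality in $L^v$ therefore yield
\begin{equation}\label{key}
\begin{aligned}
\sum_k\Lambda_k&\lesssim\Big\|\sum_k\MM_{r_0}g_k\,\MM_{r_1}F_k\Big\|_{L^v}\\
&\le\big\|\|\{\MM_{r_0}g_k\}\|_{\ell^2}\|\{\MM_{r_1}F_k\}\|_{\ell^2}\big\|_{L^v}.
\end{aligned}
\end{equation}

Let $a<1/m$. If $m<r$, then
\[
\max(b,1/r)+\max(a,1/r)<1/m+1/r<2/m,
\]
so we can choose $r_0<\min(1/b,r)$ and $r_1<\min(1/a,r)$. If $m=r$, take $r_0=r_1=r$. In that case $a,b<1/r$, and $r<2$ since $1/r'=E\le\beta_\nu<1/r$. In both cases \eqref{dual} follows from \eqref{key} and the Fefferman--Stein theorem.

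Let $a=1/m$ and $r<2$, so that $b=\beta_\nu$. Take $r_0=r$ and $r_1=m$, and suppose $\|\{g_k\}\|_{\ell^2}\le\chi_\Omega$. The second factor in \eqref{key} is bounded in $L(a,0)$. By the Fefferman--Stein theorem and real interpolation, the first has norm $O(|\Omega|^b)$ in $L(b,1/v)$. Hence $\int_\Omega W\lesssim|\Omega|^b$ for all $\Omega$ of finite measure, which is the second assertion.
\end{proof}

Now assume the conditions of the theorem, and normalize $\LL[\sigma]=\|f_j\|_{H^{p_j}}=1$. From here on, saying that a function lies in a space means that its norm there is $O(1)$. Let $T_k$ be the operator with symbol $\sigma\wh{\phi^{(n)}}(2^{-k}\cdot)$. By Fatou's lemma it is enough to bound finite sums of
\[
T_k\fff=T_k(S_kf_1,\dots,S_kf_n).
\]
The kernel of $T_k$ has modulus
\[
2^{-kd(\gamma-\beta)}\kappa_k^0(\yyy)\prod_{j=1}^nw_{j,k}(y_j),\qquad w_{j,k}:=2^{kd(1/r-\beta_j)}\langle2^k\cdot\rangle^{-s_j},
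\]
where $\kappa_k^0$ is the modulus of the Fourier transform of a function of $L^r$ norm at most $1$. Note that $w_{j,k}(y)\le|y|^{-s_j}$ for $j\in B$.

Every iterated norm of $\kappa_k^0$, formed in any order with $L^{r'}$ or $L^{r',r}$ in each variable, is $O(1)$. To see this, apply the Hausdorff--Young inequality in the form $\|\wh g\|_{L^{r',r}}\lesssim\|g\|_{L^r}$ in the innermost variable. Then move the resulting $L^r$ norm to the outside by Minkowski's inequality, which is allowed since $L^{r'/r}$ and $L^{r'/r,1}$ are normable, and repeat.

Let $I:=\{1,\dots,n\}\setminus Z$. It is nonempty because $\sum_j(a_j-\beta_j)\ge1/q$ by (ii). Let $\kappa_k(y_I)$ be the iterated $L^{r',r}$ norm of $\kappa_k^0$ in the variables $y_Z$. For $j\in I$ let $\kappa_{j,k}(y_j)$ be the $L^{r'}$ norm of $\kappa_k$ in its other variables. Then $\kappa_k\in L^{r'}$ and $\kappa_{j,k}\in L^{r',r}$. For $j\in Z$, (i) and \eqref{holder} give $\||\cdot|^{-s_j}F(x-\cdot)\|_{L^{r,r'}}\lesssim\|F\|_{L^{p_j}}$. Consequently, for $x\in Q\in\QQ_k$,
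\begin{multline}\label{basic}
\sup_Q|T_k(g_1,\dots,g_n)|\lesssim2^{-kd(\gamma-\beta)}\prod_{j\in Z}\|[g_j]_k\|_{L^{p_j}}\\
\times\int\kappa_k(y_I)\prod_{j\in I}w_{j,k}(y_j)[g_j]_k(x-y_j)dy_I.
\end{multline}

To separate variables, let $\theta_j\ge0$ with $\sum_I\theta_j\le1$, and let $\Phi_j,\Psi_j\ge0$. Then
\begin{equation}\label{split}
\int\kappa_k\prod_{j\in I}\Phi_j(y_j)^{1-\theta_j}\Psi_j(y_j)^{\theta_j}dy_I\lesssim\prod_{j\in I}\|\Phi_j\|_{L^r}^{1-\theta_j}\Big(\int\kappa_{j,k}\Psi_j\Big)^{\theta_j}.
\end{equation}
Indeed, the product on the left is the geometric mean of the functions $\Psi_j\prod_{l\ne j}\Phi_l$ and $\prod_l\Phi_l$ with weights $\theta_j$ and $1-\sum\theta_j$. We apply H\"older's inequality first with these weights and then with the exponents $r'$ and $r$. We write $G_{j,k}g:=(w_{j,k}^r*g^r)^{1/r}$ and $V_{j,k}g:=(\kappa_{j,k}w_{j,k})*g$.

Finally, for $j\in C$ and $\delta_j:=s_j-d/r>0$ we have
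\begin{multline}\label{tele}
w_{j,k}(y)[S_kf_j]_k(x-y)\lesssim f_j^*(x)w_{j,k}(y)\\
+\sum_{h\ge0}2^{-h\delta_j}w_{j,k-h}(y)[\Pi_{k-h}f_j]_{k-h}(x-y).
\end{multline}
For this, take the least $l\ge0$ with $|y|\le2^{l-k}$, write $S_k=S_{k-l}+\sum_{0\le h<l}\Pi_{k-h}$, and note that $w_{j,k}(y)\approx2^{-h\delta_j}w_{j,k-h}(y)$ for $0\le h<l$.

\medskip
{\bf Case 1:} $\beta<\gamma$.

Put $J:=\{j:\rho_j>0\}\subset I$ and $\theta_j:=0$ off $J$. On $J$ choose $0\le\theta_j<r'\rho_j$ such that
\begin{equation}\label{theta}
\sum_J\theta_j\le1,\qquad\sum_J(\rho_j-\theta_j/r')\le\gamma-\beta.
\end{equation}
If the inequality in (iii) is strict, we can and do make the second inequality here strict. Otherwise $\rho>1/r'$ and we take $\theta_j=\rho_j/\rho$, which gives equality in both.

Let $F_{j,k}:=[S_kf_j]_k\le f_j^*$ and let $\eta>0$ be small. For $j\in I$ with $a_j>0$ set $1/u_j:=a_j-\eta$ and $c_{j,k}:=2^{-kd\eta}\|F_{j,k}\|_{L^{u_j}}$. By Lemma \ref{elem}(1), $\{c_{j,k}\}_k\in\ell^{u_j}$. By \eqref{basic} and \eqref{split},
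\begin{equation}\label{product}
|T_k\fff|\lesssim2^{-kd(\gamma-\beta)}\prod_{j\in I}N_{j,k}.
\end{equation}
Here $N_{j,k}=G_{j,k}F_{j,k}$ off $J$. On $J$ we may take $N_{j,k}=(G_{j,k}g)^{1-\theta_j}(V_{j,k}h)^{\theta_j}$ for any factorization $F_{j,k}=g^{1-\theta_j}h^{\theta_j}$. We claim that for a suitable one
\begin{equation}\label{onescale}
\|N_{j,k}\|_{(t_j+\theta_j/r',\,\theta_j/r)}\lesssim2^{kd(\rho_j-\theta_j/r')}c_{j,k},\qquad j\in J.
\end{equation}

By dilation and homogeneity we may assume $k=0$ and $c_{j,0}=1$. For small $\eta$,
\[
b_0:=\frac1{u_j}-\frac{\theta_j}{r'}>\max\Big(t_j,\frac1r\Big),\qquad b_1:=b_0+\frac1{r'}>\max\Big(t_j+\frac1{r'},1\Big).
\]
Take $g=F_{j,0}^{u_jb_0}$ and $h=F_{j,0}^{u_jb_1}$. These are constant on unit cubes, and as sequences $g^r\in\ell^{1/(rb_0)}$ and $h\in\ell^{1/b_1}$. The integrals of $w_{j,0}^r$ and of $\kappa_{j,0}w_{j,0}$ over the unit cubes form sequences in $\ell^{1/(rt_j),\infty}$ and $\ell^{1/(t_j+1/r'),r}$, respectively. Convolution with a sequence in $\ell^\tau$, $\tau<1$, is bounded on $\ell^u$ for $\tau\le u\le\infty$, and hence on $\ell^{u,v}$ for $\tau<u<\infty$. Thus $G_{j,0}g\in L(t_j,0)$ and $V_{j,0}h\in L(t_j+1/r',1/r)$, and both are bounded. This proves \eqref{onescale}, and also $\|N_{j,0}\|_{L^\infty}\lesssim c_{j,0}$.

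Suppose that the inequality in (iii) is strict, and let $j\in I\setminus J$. If $a_j=0$, then $j\in C$ and $N_{j,0}\lesssim1$. Otherwise $\beta_j<a_j\le t_j+\beta_j$, and the discrete Young inequality gives
\[
\|N_{j,0}\|_{L^v}\lesssim c_{j,0},\qquad0\le1/v\le a_j-\beta_j-2\eta.
\]
Here we use $w_{j,0}^r\in\ell^{\min(1,u_j/r)}$ if $j\in C$, and $w_{j,0}^r\in\ell^{1/(r(t_j-\eta))}$ if not. Let $c_k$ be the product of the $c_{j,k}$ over $j\in I$ with $a_j>0$. For small $\eta$, \eqref{theta} shows that
\[
\frac1{q_0}:=\sum_{j\in J}\Big(t_j+\frac{\theta_j}{r'}\Big)+\sum_{j\in I\setminus J,\ a_j>0}(a_j-\beta_j-2\eta)>\frac1q,
\]
and $\{c_k\}\in\ell^{q_0}\subset\ell^q$. From \eqref{product} with $k=0$ and a dilation we get
\[
\|T_k\fff\|_{L^v}\lesssim2^{kd(1/q-1/v)}c_k,\qquad q_0<v\le\infty.
\]
Now \eqref{J} gives \eqref{bound}.

Suppose next that equality holds in (iii). The sequence $\{\prod_Jc_{j,k}\}_k$ lies in $\ell^\tau$, where $1/\tau=\sum_J1/u_j>\max(1,1/r'+\sum_Jt_j)$. By \eqref{onescale} and Lemma \ref{elem}(2),
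\[
\sum_k2^{-kd(\gamma-\beta)}\prod_{j\in J}N_{j,k}\in L\Big(\frac1{r'}+\sum_Jt_j,\frac1r\Big).
\]
By (iii), each $j\in I\setminus J$ belongs to $B$ or $C$. The function $\sup_kN_{j,k}$ lies in $L(a_j-\beta_j,a_j)$ if $j\in D$, and in $L(a_j-\beta_j,0)$ otherwise. For $j\in B$ this is \eqref{HLS} applied to $f_j^*$. For $j\in C$ it is trivial if $p_j=\infty$, and otherwise it follows from \eqref{tele} and Lemma \ref{smooth} with $\theta=0$. Multiplying, we find
\[
\sum_k|T_k\fff|\in L\Big(\frac1q,\frac1r+\sum_Da_j\Big),
\]
and this space is contained in $L^q$ by (iii).

\medskip
{\bf Case 2:} $\beta=\gamma$ and $C\ne\emptyset$.

We begin with a reduction that applies whenever $\beta=\gamma$. Then $B\cup C=\{1,\dots,n\}$ by (iv), and $\sum_j(a_j-\beta_j)=1/q$. For $\Gamma\subset\{1,\dots,n\}$ put $f_{j,k}:=(S_k-S_{k-l_0})f_j$ if $j\in\Gamma$, and $f_{j,k}:=S_{k-l_0}f_j$ otherwise. Then $T_k\fff$ is the sum over $\Gamma$ of
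\[
T_k^\Gamma:=T_k(f_{1,k},\dots,f_{n,k}).
\]
The term $\Gamma=\emptyset$ vanishes. If $\#\Gamma=1$, then $T_k^\Gamma$ has Fourier support in $\{2^{k-2}\le|\xi|\le2^{k+2}\}$. If $\#\Gamma\ge2$, then $\ell^{2/\#\Gamma}\subset\ell^1$. In view of \eqref{LP}, it suffices to prove
\begin{equation}\label{goal}
\{T_k^\Gamma\}_k\in L^q(\ell^{2/\#\Gamma}),\qquad\Gamma\ne\emptyset.
\end{equation}

Fix $\Gamma$. Let $X_j:=\ell^2$ for $j\in\Gamma$ and $X_j:=\ell^\infty$ otherwise. Set $F_{j,k}:=[f_{j,k}]_k$ and $F_j:=\|\{F_{j,k}\}_k\|_{X_j}$. By \eqref{hardy}, $F_j\in L^{p_j}$ if $p_j<\infty$. Minkowski's inequality gives
\begin{equation}\label{mink}
\begin{gathered}
\{\|F_{j,k}\|_{L^{p_j}}\}_k\in X_j\qquad\text{if }p_j\le2,\\
\|\{\II_jg_k\}_k\|_{X_j}\le\II_j\big(\|\{g_k\}\|_{X_j}\big)\qquad\text{if }j\in B.
\end{gathered}
\end{equation}
By (iv), the first line covers the factors in \eqref{basic} indexed by $Z$. We shall bound $T_k^\Gamma$ by products with one factor for each $j$, take the $X_j$ norm in $k$ of the $j$-th factor, and use \eqref{holder}.

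Now let $C\ne\emptyset$. Condition (v) with $\nu\in C$ says that $\rho_j=0$ on $B$ and
\begin{equation}\label{second}
\frac1q\le\sum_{j\in C\cup D}a_j.
\end{equation}
By (iii), $\rho\le1/r'$. Put $J:=\{j\in C:a_j\ge t_j\}$ and $\theta_j:=0$ off $J$. On $J$ take $\theta_j=r'\rho_j$ if $\rho=1/r'$. If $\rho<1/r'$, take $\theta_j$ slightly larger than $r'\rho_j$, so that $\sum\theta_j\le1$ and $1/r<a_j-\theta_j/r'<t_j$.

For $j\in C$ with $p_j<\infty$, the function $w_{j,k}(y)F_{j,k}(x-y)$ is bounded by a multiple of the right side of \eqref{tele}, because $w_{j,k}\approx w_{j,k-l}$ for $0\le l\le l_0$. The term containing $f_j^*$ is not needed if $j\in\Gamma$. Insert these bounds in \eqref{basic}, multiply out, and apply \eqref{split} to each term. The resulting factors are as follows.
\begin{itemize}
\item An index $j\in B\setminus Z$ contributes at most $\II_jF_{j,k}$. By \eqref{mink} and \eqref{HLS}, its $X_j$ norm lies in $L(a_j-\beta_j,a_j)$ if $j\in D$, and in $L(a_j-\beta_j,0)$ otherwise.
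\item A term $f_j^*(x)w_{j,k}$, used as both $\Phi_j$ and $\Psi_j$, contributes $O(f_j^*(x))$. This lies in $L(a_j,a_j)\subset L(a_j,\theta_j/r)$.
\item To the $h$-th term of \eqref{tele} we apply Lemma \ref{smooth}, with $g_k=[\Pi_kf_j]_k$ and the kernels $\kappa_{j,k+h}$. The $\ell^2$ norm of the factor has size $O(2^{-h\delta_j})$ in $L(a_j,\theta_j/r)$ if $j\in J$ and $\rho=1/r'$, and in $L(a_j,a_j)$ otherwise.
\item An index with $p_j=\infty$, which lies in $C$ by (i), contributes $G_{j,k}F_{j,k}\lesssim1$.
\end{itemize}
The first Lorentz indices add up to $1/q$. The second ones add up to $\sum_{C\cup D}a_j$ if $\rho<1/r'$, and to at least $1/r+\sum_Da_j$ if $\rho=1/r'$. By \eqref{second} and (iii), respectively, the product lies in $L^q$. The geometric decay in $h$ lets us sum all the terms. This proves \eqref{goal} unless $\Gamma_\infty:=\{j\in\Gamma:p_j=\infty\}$ is nonempty.

In that case we use a device from \cite{FJ}, applied to multilinear multipliers in \cite{GP}. Put $v_k:=\sum_{j\in\Gamma_\infty}(G_{j,k}F_{j,k})^2$. Since $f_{j,k}$ is band-limited, Jensen's inequality gives $(G_{j,k}F_{j,k})^2\lesssim w_{j,k}^r*|f_{j,k}|^2$. Let $Q\in\QQ_l$ and $k\ge l$. The part of $f_{j,k}$ outside $3Q$ contributes $O(2^{-(k-l)r\delta_j})$ to this convolution on $Q$. The part inside is controlled by the Carleson estimate $\sum_{k\ge l}\int_{3Q}|f_{j,k}|^2\lesssim|Q|$ for bounded functions \cite{FS2}. Hence $\int_Q\sum_{k\ge l}v_k\le C_0|Q|$ for a constant $C_0$.

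The increasing sets $\Omega_l:=\{\sum_{k\ge l}v_k\le2C_0\}$ therefore fill at least half of each cube of $\QQ_l$, and $\sum_kv_k\chi_{\Omega_k}\le2C_0$. Let $U_k$ be equal to $\sup_Q|T_k^\Gamma|$ on each $Q\in\QQ_k$. The preceding argument now gives $\{U_k\chi_{\Omega_k}\}\in L^q(\ell^{2/\#\Gamma})$. Since $U_k\lesssim\MM_\tau(U_k\chi_{\Omega_k})$ for every $\tau>0$, the Fefferman--Stein theorem gives \eqref{goal}.

\medskip
{\bf Case 3:} $\beta=\gamma$ and $C=\emptyset$.

Now $B=\{1,\dots,n\}$, all $p_j$ are finite, and $\rho\le1/r'$. Each $j\in I\setminus D$ has $a_j=1/r+\rho_j$. We again prove \eqref{goal}.

Suppose first that $\rho=1/r'$ and $D=\emptyset$. Then all $p_j\le2$, and $q\ge2$ by (vi). For $j\in I$ take $\theta_j=r'\rho_j$ and write $F_{j,k}=g^{1-\theta_j}h^{\theta_j}$ with $g=F_{j,k}^{p_j/r}$ and $h=F_{j,k}^{p_j}$. By \eqref{HLS}, $\|G_{j,k}g\|_{(t_j,0)}\lesssim\|g\|_{L^r}$. The function $\kappa_{j,k}w_{j,k}$ lies in $L(t_j+1/r',1/r)$, which is normable, so $\|V_{j,k}h\|_{(t_j+1/r',1/r)}\lesssim\|h\|_{L^1}$. Thus \eqref{basic} and \eqref{split} give
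\[
\|T_k^\Gamma\|_{L^q}\lesssim\|T_k^\Gamma\|_{(1/q,1/r)}\lesssim\prod_{j=1}^n\|F_{j,k}\|_{L^{p_j}}.
\]
The right side lies in $\ell^{2/\#\Gamma}$ by \eqref{mink}. As $q\ge2$, Minkowski's inequality gives \eqref{goal}.

In the remaining situations fix $\nu\in\Gamma$. By (v), $\rho-\rho_\nu\le\beta_\nu$. For $j\in I':=I\setminus\{\nu\}$ put $\epsilon_j:=0$ if $j\in D$, and $\epsilon_j:=\rho_j+\eta t_j$ otherwise. Let $E:=\sum_{I'}\epsilon_j$. If $\rho-\rho_\nu<\beta_\nu$ and $\rho<1/r'$, choose $0<\eta<1$ so small that $E<\beta_\nu$ and $E+\rho_\nu<1/r'$. Otherwise take $\eta=0$, so that $E=\rho-\rho_\nu$. In every case $E\le\min(\beta_\nu,1/r')$.

Define $h_j:=F_j^{p_j\epsilon_j}$ and $g_{j,k}:=F_{j,k}/h_j$, with $0/0=0$, and
\[
A_k(x,y_\nu):=\Big\|\kappa_k(y_I)\prod_{j\in I'}h_j(x-y_j)\Big\|_{L^{r'}(dy_{I'})}.
\]
The variable $y_\nu$ is absent if $\nu\in Z$. We have $h_j\in L^{1/\epsilon_j}$ and $1/E\ge r'$. By the inequalities of Minkowski and H\"older, the $L^{1/E}(dx)$ norm of $A_k$ is $O(\kappa_{\nu,k}(y_\nu))$ if $\nu\in I$, and $O(1)$ if $\nu\in Z$. H\"older's inequality in $y_{I'}$ turns \eqref{basic} into
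\begin{equation}\label{last}
|T_k^\Gamma|\lesssim W_k\prod_{j\in I'}\II_jg_{j,k}\prod_{j\in Z\setminus\{\nu\}}\|F_{j,k}\|_{L^{p_j}}.
\end{equation}
If $\nu\in I$, then $W_k$ is as in Lemma \ref{rough} with $F_k=F_{\nu,k}$ and $a=a_\nu$. If $\nu\in Z$, then $W_k=\|F_{\nu,k}\|_{L^{p_\nu}}A_k$. In the latter case $W=\|\{W_k\}\|_{\ell^2}$ lies in $L^{1/E}$, by \eqref{mink} and $1/E\ge2$.

For $j\in I'$ we have $\|\{g_{j,k}\}_k\|_{X_j}\in L^{1/(a_j-\epsilon_j)}$. By \eqref{mink} and \eqref{HLS}, the function $\|\{\II_jg_{j,k}\}_k\|_{X_j}$ lies in $L(a_j-\beta_j,a_j)$ if $j\in D$. If $j\notin D$, it lies in $L(a_j-\epsilon_j-\beta_j,0)$, and even in the corresponding Lebesgue space when $\eta>0$. Together with the index $a_\nu-\beta_\nu+E$ of $W$, the first indices add up to $1/q$. It remains to check the second indices.
\begin{itemize}
\item If $\eta>0$, then $a_\nu\le1/r+\rho_\nu<1-E$. All the factors, including $W$, lie in Lebesgue spaces.
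\item If $\eta=0$ and $\rho<1/r'$, then $\beta_\nu=E<1/2$, so $\nu\in I$ by (iv). Again $a_\nu<1-E$. By Lemma \ref{rough}, the second indices add up to $\sum_{D\cup\{\nu\}}a_j$, which is at least $1/q$ by (v).
\item If $\rho=1/r'$ and $D\ne\emptyset$, apply (v) to an index $j\in D$. It gives $1/r'\le\beta_j<a_j<1/r$, so $r<2$. We have $a_\nu<1/r=1-E$ if $\nu\in D$, and $a_\nu=1-E$ if $\nu\in I\setminus D$. By Lemma \ref{rough}, or by the bound above if $\nu\in Z$, the second indices add up to at least $\sum_Da_j$. This is at least $1/q$ by (vi).
\end{itemize}
In each case \eqref{last} and \eqref{holder} give \eqref{goal}, and Theorem \ref{main} is proved. \qed

\end{document}
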